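\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\ads{{\mathbb H}_\K}
\def\Kab{\K^{\rm ab}}
\def\Gal{{\rm Gal}}
\def\loops{\Pi_1^{\rm ab}(X)'}
\def\qqq{\,,\quad\forall\,}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title{Prime ad\`ele classes and loops of the maximal abelian cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A. Connes and C. Consani which identifies, canonically and equivariantly, two groupoids attached to a global field $\K$ of positive characteristic: the prime elements of the hyperring $\A_\K/\K^\times$ and the loops of the maximal abelian cover of the curve of $\K$. The unique divisibility of $\hat\Z/\Z$ determines in one step the orbits and the isotropy groups of the id\`ele class group acting on the valuations of $\Kab$. Local Weil groups and infinite extensions of local fields do not enter the argument.
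\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to simplify the proof of the geometric description of the prime elements of the ad\`ele class space $\ads=\A_\K/\K^\times$, where $\K$ is the function field of a non-singular projective curve $X$ over a finite field. In \cite{CC}, A. Connes and C. Consani viewed $\ads$ as a hyperring in the sense of M. Krasner. They proved (\cite{CC}, Theorem 7.12) that its groupoid $P(\ads)$ of prime elements is canonically isomorphic to the groupoid $\loops$ of loops of the maximal abelian cover of $X$, compatibly with the actions of the id\`ele class group $C_\K$ and of the abelianized Weil group $W$. This result refines Proposition 8.13 of their work with M. Marcolli \cite{CCM}. It is reviewed in \cite{CCmon} and in \cite{CCbc}, \S 9.1, and related results over $\Q$ appear in \cite{CCknots} and in \cite{CCjac}, \S 7.2. We know of no proof other than the original one.

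The central step of that proof (\cite{CC}, Proposition 7.11) concerns the valuations of the maximal abelian extension $\Kab$ above a place $w$ of $\K$. It passes to the completion of $\Kab$, uses the theorem that the compositum $\K_w\Kab$ is the maximal abelian extension of $\K_w$, and transports Galois groups by the translation isomorphism. Transitivity of $W$ is then obtained from the maximal unramified extension of $\K_w$. The isotropy group is identified separately with the abelianized local Weil group, which class field theory identifies in turn with $\K_w^\times$.

We replace these steps by one linear equation. Let $d$ be the degree of $w$, and let $g\in\Gal(\Kab:\K)$ carry one valuation above $w$ to another. The other automorphisms with this property are obtained by multiplying $g$ by the symbol of a local unit and by the $n$-th power of the symbol of a uniformizer, with $n\in\hat\Z$. The product lies in $W$ exactly when
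\begin{equation}\label{key}
\deg(g)+d\,n=0\quad\text{in}\quad \hat\Z/\Z .
\end{equation}
This equation has one and only one solution in $\hat\Z/\Z$. Existence is the transitivity of $W$, and uniqueness says that the isotropy group is $\K_w^\times$. Thus we use the reciprocity isomorphism $C_\K\simeq W$, without which equivariance cannot be stated, but we need the local symbols only for {\em finite} extensions, and only their surjectivity onto the decomposition groups.

Several ingredients come from earlier work. The isomorphism itself and the plan of comparing two orbits over each place are those of \cite{CC}. So is the use of the equality $\hat\Z=\Z+d\hat\Z$, which is the existence half of \eqref{key}. The uniquely divisible group $\hat\Z/\Z$ is classical as the cokernel of the reciprocity map (\cf \cite{NSW}, Chapter VIII), and the role of $\K_w^\times$ as an isotropy group in the ad\`ele class space goes back to \cite{Co}. To find the prime elements we keep from \cite{CC}, Theorem 7.9, the idea of cutting an infinite set of places in two. We apply it to a pair of complementary idempotents, as one does in describing the prime ideals of the ad\`eles by ultrafilters (\cf \cite{Ser}). Our contribution is the shorter argument, in particular the use of uniqueness in \eqref{key} in place of the local Weil group.

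In \S\ref{sectprime} we list the prime elements of $\ads$. In \S\ref{sectval} we state the three textbook facts that we assume and solve \eqref{key}. The isomorphism of groupoids follows in \S\ref{sectloops} (Theorem \ref{main}). No result of \cite{CC} is used.

\section{The prime elements of the hyperring $\ads$}\label{sectprime}

In this section we show that the prime elements form one orbit of $C_\K$ for each place of $\K$.

Throughout, $\K$ is a global field of positive characteristic with field of constants $\F_q$, and $\Sigma_\K$ is its set of places. For $w\in\Sigma_\K$, we write $\K_w$ for the completion and $\cO_w$ for its ring of integers. We view $\K_w^\times$ as a subgroup of $C_\K=\A_\K^\times/\K^\times$ by means of the id\`eles equal to $1$ away from $w$. For $S\subset\Sigma_\K$, the ad\`ele $1_S$ has components $1$ on $S$ and $0$ elsewhere. We denote by $p_w\in\ads$ the class of the idempotent $1-1_{\{w\}}$.

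The product of $\ads$ is induced by that of $\A_\K$, and the sum of the classes of $a$ and $b$ is the set of classes contained in $a\K^\times+b\K^\times$.

\begin{defn}
A prime element of $\ads$ is an element $x$ whose hyperideal $x\ads$ is prime, \ie is proper and has a multiplicatively closed complement. The set of prime elements is denoted by $P(\ads)$.
\end{defn}

If $x$ is the class of the ad\`ele $a$, the inverse image of $x\ads$ in $\A_\K$ is $a\A_\K$. Since the projection is surjective and multiplicative, $x$ is prime if and only if $a\A_\K$ is a prime ideal of the ring $\A_\K$.

\begin{prop}\label{primes}
$(1)$~The prime elements of $\ads$ are the classes $c\,p_w$, with $c\in C_\K$ and $w\in\Sigma_\K$.\vspace{.05in}

$(2)$~One has $c\,p_w=c'p_{w'}$ if and only if $w=w'$ and $c'\in c\,\K_w^\times$.
\end{prop}

\begin{proof}
$(1)$~Let $a\in\A_\K$ and $Y=\{w\in\Sigma_\K : |a_w|_w<1\}$.

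If $Y$ is infinite, choose $S\subset\Sigma_\K$ such that both $S$ and its complement $S^c$ contain infinitely many places of $Y$. An equality $1_S=ab$ would force $|b_w|_w>1$ on $S\cap Y$, which is impossible for an ad\`ele $b$. Thus $1_S\notin a\A_\K$, and likewise $1_{S^c}\notin a\A_\K$. As $1_S1_{S^c}=0$, the ideal $a\A_\K$ is not prime.

If $Y$ is finite, then $|a_w|_w=1$ for almost all $w$. Let $Z\subset Y$ be the set of places where $a$ vanishes. Then $j=a+1_Z$ is an id\`ele and $a=j(1-1_Z)$, so that
$$
\A_\K/a\A_\K\simeq\prod_{w\in Z}\K_w .
$$
This ring is an integral domain exactly when $Z$ has one element. Hence $a\A_\K$ is prime exactly when $a$ is the product of an id\`ele by some $1-1_{\{w\}}$.

$(2)$~The only place where $c\,p_w$ vanishes is $w$. The class of an id\`ele $j$ fixes $p_w$ if and only if $j$ agrees away from $w$ with an element of $\K^\times$, \ie if and only if this class belongs to $\K_w^\times$.
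\end{proof}

Since $(c\,p_w)(c'p_w)=cc'p_w$, the prime elements vanishing at $w$ form a group under multiplication, with unit $p_w$. The {\em groupoid} $P(\ads)$ is the disjoint union of these groups. Its set of objects is $\Sigma_\K$, and $c\,p_w$ has source and range $w$.

\section{The action of $C_\K$ on the valuations of $\Kab$}\label{sectval}

In this section we prove the counterpart of Proposition \ref{primes} for valuations.

\subsection{The reciprocity map}

Let $G=\Gal(\Kab:\K)$, with its profinite topology. Restriction to the constants gives a continuous homomorphism
$$
\deg:G\to\Gal(\bar\F_q:\F_q)=\hat\Z,
$$
where $1\in\hat\Z$ stands for $x\mapsto x^q$. The abelianized Weil group is $W=\deg^{-1}(\Z)$. For $w\in\Sigma_\K$, let $d_w\geq1$ be the degree of its residue field over $\F_q$, and let $V_w$ be the set of extensions to $\Kab$ of the normalized valuation ${\rm ord}_w$. The group $G$ acts on $V_w$ by $gv=v\circ g^{-1}$.

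Let $\theta:C_\K\to G$ be Artin's reciprocity map. We assume the following standard facts.\vspace{.05in}

$(a)$~The map $\theta$ is a continuous injective homomorphism with image $W$, and $\deg\theta(x)=d_w\,{\rm ord}_w(x)$ for $x\in\K_w^\times$.\vspace{.05in}

$(b)$~For every finite extension $L\subset\Kab$ of $\K$, the image of $\theta(\K_w^\times)$ in $\Gal(L:\K)$ is the decomposition group of $w$, \ie the stabilizer of any place of $L$ above $w$.\vspace{.05in}

$(c)$~The set $V_w$ is non-empty and $G$ acts transitively on it.\vspace{.05in}

For $(a)$ and $(b)$ we refer to \cite{AT}, Chapters VII and VIII, and to \cite{Tate}, \S\S 5 and 6. Fact $(b)$ comes with the construction of $\theta$: in a finite abelian extension this map is the product of the local norm residue symbols, each of which is onto its decomposition group. Fact $(c)$ is the conjugacy of the extensions of a valuation, which holds in every Galois extension (\cite{Neu}, Chapter II, (9.1)).

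\subsection{Unique division in $\hat\Z/\Z$}

\begin{lem}\label{div}
Multiplication by an integer $d\geq1$ is a bijection of $\hat\Z/\Z$.
\end{lem}

\begin{proof}
The isomorphism $\Z/d\Z\simeq\hat\Z/d\hat\Z$ says that $\hat\Z=\Z+d\hat\Z$ and $\Z\cap d\hat\Z=d\Z$. The first equality gives surjectivity. The second gives injectivity, because $\hat\Z$ is torsion free.
\end{proof}

\begin{prop}\label{coset}
For $v,v'\in V_w$, the set $\{c\in C_\K\mid\theta(c)v=v'\}$ is exactly one coset of $\K_w^\times$.
\end{prop}

\begin{proof}
Let $U=\theta(\cO_w^\times)$ and let $f$ be the image by $\theta$ of a uniformizer of $\K_w$, so that $\theta(\K_w^\times)=Uf^\Z$. An element of $G$ fixes $v$ if and only if it fixes the restriction of $v$ to every finite extension $L\subset\Kab$ of $\K$. By $(b)$ this means that it agrees on every such $L$ with some element of $Uf^\Z$, \ie that it lies in the closure of $Uf^\Z$. This closure is $Uf^{\hat\Z}$, since the latter is a continuous image of the compact group $\cO_w^\times\times\hat\Z$, in which $\cO_w^\times\times\Z$ is dense.

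By $(c)$ there is $g\in G$ with $gv=v'$. The elements of $G$ which carry $v$ to $v'$ are therefore the products
$$
g\,u\,f^n,\qquad u\in U,\ n\in\hat\Z .
$$
By $(a)$ such a product has degree $\deg(g)+d_wn$. By Lemma \ref{div}, the $n\in\hat\Z$ for which this degree belongs to $\Z$ form exactly one class $n_0+\Z$. Hence the elements of $W$ which carry $v$ to $v'$ form the coset $gf^{n_0}Uf^\Z=gf^{n_0}\theta(\K_w^\times)$. One concludes by applying $\theta^{-1}:W\to C_\K$.
\end{proof}

\section{The isomorphism of $\loops$ with $P(\ads)$}\label{sectloops}

In this section we compare the two families of orbits. We first recall the definition of the loop groupoid given in \cite{CC}, \S 7.4.

The closed points of the curve $X$ are the places of $\K$, and the fiber over $w$ of the maximal abelian cover $X^{\rm ab}\to X$ is $V_w$. A {\em loop} at $w$ is an orbit $[v_1,v_2]$ of the diagonal action of $W$ on $V_w\times V_w$. Thus
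$$
\loops=\coprod_{w\in\Sigma_\K}(V_w\times V_w)/W .
$$
A loop at $w$ has source and range $w$. The composition and the action of $h\in W$ are
$$
[v_1,v_2]\,[v_2,v_3]=[v_1,v_3],\qquad h\cdot[v_1,v_2]=[hv_1,v_2].
$$
By Proposition \ref{coset}, the abelian group $W$ is transitive on $V_w$, and an element of $W$ which fixes one point of $V_w$ fixes them all. So any two loops at $w$ can be composed, and the result does not depend on the representatives.

\begin{thm}[Connes--Consani]\label{main}
Let $\K$ be a global field of positive characteristic and $X$ the associated non-singular projective curve over $\F_q$.\vspace{.05in}

$\bullet$~There is a canonical isomorphism of groupoids $\varphi:\loops\to P(\ads)$, given by
\begin{equation}\label{phi}
\varphi([\theta(c)v,v])=c\,p_w\qqq c\in C_\K,\ w\in\Sigma_\K,\ v\in V_w .
\end{equation}

$\bullet$~The isomorphism $\varphi$ carries the action of $W$ to multiplication by $\ads^\times=C_\K$:
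$$
\varphi(\theta(c)\cdot\gamma)=c\,\varphi(\gamma)\qqq c\in C_\K,\ \gamma\in\loops .
$$
\end{thm}

\begin{proof}
Fix $w$ and set $\gamma_c=[\theta(c)v,v]$, with $v\in V_w$. Since $W$ is abelian and transitive on $V_w$, the loop $\gamma_c$ does not depend on $v$, and every loop at $w$ is of this form. Propositions \ref{coset} and \ref{primes} give
$$
\gamma_c=\gamma_{c'}\iff\theta(c)v=\theta(c')v\iff c'\in c\,\K_w^\times\iff c\,p_w=c'p_w .
$$
Thus \eqref{phi} defines, without any choice, a bijection from the loops at $w$ onto $C_\K\,p_w$, which is the set of prime elements vanishing at $w$. This bijection is multiplicative and equivariant, because
\[
\gamma_c\,\gamma_{c'}=[\theta(cc')v,\theta(c')v]\,[\theta(c')v,v]=\gamma_{cc'}=\theta(c)\cdot\gamma_{c'} .\qedhere
\]
\end{proof}

\begin{rem}{\rm
The map $\varphi$ is the only equivariant morphism of groupoids $\loops\to P(\ads)$ over $\Sigma_\K$. Indeed, such a morphism sends the unit $[v,v]$ at $w$ to the unit $p_w$, and equivariance then forces \eqref{phi}. The proof of Proposition \ref{primes} also makes the inverse explicit: if the ad\`ele $a$ represents a prime element and vanishes at $w$, the corresponding loop is $[\theta(a+1_{\{w\}})v,v]$, for any $v\in V_w$.
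}\end{rem}

\end{document}
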